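\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\pxx}{\partial_{xx}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ub}{\bar u}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Necessity of anisotropy]{On the necessity of anisotropy in the \\ nonlocal-to-local limit for conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlocal conservation laws, singular limit, even kernels, entropy solutions, weak convergence, traffic models.}

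\begin{abstract}
Solutions of $\pt\rho+\px(V(\eta_\eps\ast\rho)\rho)=0$, with $V$ nonincreasing, are known to converge to the entropy solution of the local law as $\eps\to0$ if the kernel is monotone and looks only ahead. We show that the second assumption is necessary for every nonconstant velocity with $\xi^2V'(\xi)\to0$ at infinity. For every exponentially decaying kernel that gives positive weight to the road behind, there is a nonnegative, smooth, compactly supported datum for which no subsequence converges to the entropy solution, even in distributions. If $V$ vanishes beyond a jam density and the forward part of the kernel is monotone, the datum can be taken below the jam density. This characterizes the kernels in this class for which the limit holds. We also treat the nonlocal Burgers equation with the even kernel $\frac12\exp(-|\cdot|)$. For every nonconstant, smooth, positive, periodic datum, density and flux cannot both converge weakly to their local counterparts after the first shock. For an open set of such data, the density alone fails to converge weakly, uniformly in time.
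\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:cl}
\begin{cases}
\pt\rho_\eps+\px\big(V(W_\eps)\rho_\eps\big)=0, & (t,x)\in(0,T)\times\R,\\
\rho_\eps(0,x)=\rho_0(x)\ge0, & x\in\R,
\end{cases}
\end{equation}
where the velocity $V$ is nonincreasing and the nonlocal term is
\begin{equation}\label{eq:W}
W_\eps(t,x)\coloneqq\int_\R\eta_\eps(x-y)\rho_\eps(t,y)\dd y,\qquad \eta_\eps\coloneqq\eps^{-1}\eta(\cdot/\eps),
\end{equation}
for a probability density $\eta$. In traffic models, the restriction of $\eta$ to $(-\infty,0)$ weighs the road ahead of the driver, and its restriction to $(0,\infty)$ weighs the road behind. The kernel is called \emph{anisotropic} if the second part vanishes. Letting $\eps\to0$ formally gives
\begin{equation}\label{eq:cll}
\pt\rho+\px f(\rho)=0,\qquad \rho(0,\cdot)=\rho_0,\qquad f(\xi)\coloneqq\xi V(\xi).
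\end{equation}
Amorim, Colombo and Teixeira \cite{ACT} asked whether $\rho_\eps$ converges to the entropy solution $\rho$ of \eqref{eq:cll}.

For anisotropic kernels that are nondecreasing on $(-\infty,0)$, the answer is positive. After the first results in \cite{KP19,BS}, data of bounded variation were treated in \cite{CCDKP} for the exponential kernel and in \cite{CCMS} for convex kernels. Data of unbounded variation were reached in \cite{Oleinik} through Ole\u{\i}nik-type estimates for $W_\eps$, again for the exponential kernel, and in \cite{CDH} through compensated compactness. More general velocities and kernels are listed as open problems in \cite{Oleinik}. Recently, Keimer and Pflug \cite{KP26} proved weak-$\ast$ convergence for all bounded monotone anisotropic kernels and all nonnegative bounded data.

Much less is known without anisotropy. For regular even kernels, Zumbrun \cite{Zumbrun} proved convergence as long as $\rho$ is smooth. Colombo, Crippa and Spinolo \cite{CCS} gave three counterexamples, all with linear velocity. The first excludes weak convergence for even kernels, but the datum changes sign. The second excludes weak convergence for a nonnegative datum, but the whole kernel lies on the wrong side of the origin. The third has an even kernel and a nonnegative datum. It rests on the conservation of $\int\rho_\eps\log\rho_\eps$ and excludes only strong convergence in $L^p$, $p>1$. None of them prevents nonnegative densities from converging weakly, or even in $L^1$, when the kernel is even or looks mostly ahead.

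Our first aim is to show that, for the usual nonnegative traffic velocities, \emph{any} amount of looking behind destroys the limit, even in the sense of distributions. The reason is that drivers at either end of a queue misjudge its density. At the head they are held back by the cars behind them. At the tail they are reassured by the empty road behind them and stop too late. In both cases the edge of the queue travels more slowly than \eqref{eq:cll} predicts. We prove this with barriers for the primitive of $\rho_\eps$. The primitive is also the main unknown in \cite{KP26}, but the monotone structure used there is lost here.

Our second aim is to treat the affine velocity, that is, the nonlocal Burgers equation of \cite{CCS}, to which those barriers do not apply. For even kernels the limit is of dispersive type. The classical argument for such limits (see \cite{Lax}) is that weak convergence of the flux forces strong convergence, which is incompatible with a conserved entropy. Here it forces only the strong convergence of $W_\eps$. The entropy that shocks should dissipate could still hide in oscillations of $\rho_\eps$ on scales much smaller than $\eps$, or in spikes of vanishing mass. We exclude both possibilities for the kernel $\frac12\exp(-|\cdot|)$. With this kernel, the equation is the member $b=1$ of the $b$-family of peakon equations, and it has a further conservation law, found by Degasperis, Holm and Hone \cite{DHH}. We show that the flux of this law has a positive leading part, and we test the law against the primitive of the density, as in the proof of the div-curl lemma \cite{Tartar}.

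\subsection{Outline}
Section \ref{sec:main} contains the statements. The results for general kernels are proved in Section \ref{sec:behind}, and those for the nonlocal Burgers equation in Section \ref{sec:burgers}. These two sections are independent. Section \ref{sec:open} lists what is left open.

\section{Main results}\label{sec:main}

We assume that, for some $\lambda>0$,
\begin{equation}\label{ass:eta}
\eta\in\mathrm{BV}(\R),\qquad \eta\ge0,\qquad \int_\R\eta=1,\qquad \Lambda\coloneqq\int_\R e^{\lambda|z|}\dd|\eta'|(z)<\infty .
\end{equation}
The weight of the road ahead is
\[
\theta\coloneqq\int_{-\infty}^0\eta(z)\dd z,
\]
so that $\eta$ is anisotropic exactly when $\theta=1$. A solution of \eqref{eq:cl} on $[0,T]$ is a nonnegative distributional solution in $L^\infty((0,T)\times\R)\cap C([0,T];L^1_\loc(\R))$. We always write $\rho$ for the entropy solution of \eqref{eq:cll}. We say that \emph{the local limit fails on $[0,T]$} if there is no sequence $\eps_n\to0$ along which the solutions of \eqref{eq:cl} are defined on $[0,T]$ and converge to $\rho$ in $\D'((0,T)\times\R)$.

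\begin{theorem}[Kernels that look behind]\label{th:behind}
Let $\eta$ satisfy \eqref{ass:eta} with $\theta<1$, let $V\in\mathrm{Lip}([0,\infty))$ be nonincreasing and nonconstant, and let $T>0$.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{ass:flat}
\xi^2V'(\xi)\to0\qquad\text{as }\xi\to\infty,
\end{equation}
then the local limit fails on $[0,T]$ for some nonnegative $\rho_0\in C_c^\infty(\R)$.
\item[(ii)] If $\eta$ is nondecreasing on $(-\infty,0)$ and
\begin{equation}\label{ass:jam}
V>0\ \text{ on }[0,1),\qquad V=0\ \text{ on }[1,\infty),
\end{equation}
then the local limit fails on $[0,T]$ for some $\rho_0\in C_c^\infty(\R)$ with $0\le\rho_0<1$.
\end{enumerate}
\end{theorem}

\begin{remark}[Kernels and velocities covered]
Part (i) applies to every even mollifier in $C_c^\infty(\R)$. It includes analytic, strictly decreasing velocities such as Underwood's $V(\xi)=e^{-\xi}$. When $V$ vanishes for large densities, a sufficiently dense block is a stationary solution, so a counterexample is of interest only if the datum stays below the jam density. This is what part (ii) provides. It applies to Greenshields' velocity without reverse driving, $V(\xi)=(1-\xi)_+$, for which \eqref{eq:cll} has the flux $\xi(1-\xi)$ on the range of the datum. The kernel in (ii) may be a standard mollifier, a Gaussian, or the exponential kernel of \cite{Oleinik} with an arbitrarily small backward part. In both parts the datum does not depend on $\eps$.
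\end{remark}

Together with Theorem \ref{th:KP} below, part (ii) gives an exact criterion.

\begin{corollary}[Characterization of the kernels with a local limit]\label{cor:iff}
Let $V$ be Lipschitz and nonincreasing and satisfy \eqref{ass:jam}. Let $\eta$ satisfy \eqref{ass:eta} and be nondecreasing on $(-\infty,0)$. The following are equivalent:
\begin{enumerate}
\item[(a)] for every measurable $\rho_0$ with $0\le\rho_0\le1$, the solutions $\rho_\eps$ are global and converge to $\rho$ in $\D'((0,\infty)\times\R)$;
\item[(b)] $\eta$ is anisotropic.
\end{enumerate}
\end{corollary}

We turn to the affine velocity, which does not satisfy \eqref{ass:flat}. Let $\T\coloneqq\R/\mathbb Z$.

\begin{theorem}[Nonlocal Burgers equation with an even kernel]\label{th:burgers}
Let $V(\xi)=1-\xi$ and $\eta=\frac12\exp(-|\cdot|)$. Let $\rho_0\in C^\infty(\T)$ be positive and nonconstant. Let $T$ exceed the breaking time $t_*\coloneqq(2\max\rho_0')^{-1}$ of \eqref{eq:cll}.
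\begin{enumerate}
\item[(i)] There is no sequence $\eps\to0$ along which
\[
\rho_\eps\to\rho\quad\text{and}\quad V(W_\eps)\rho_\eps\to f(\rho)\qquad\text{in }\D'((0,T)\times\T).
\]
\item[(ii)] Suppose, in addition, that some interval $[\alpha_1,\alpha_2]$ contains no point where $\rho_0'$ attains its maximum, and that $\rho_0(\alpha_2)>3\rho_0(\alpha_1)$. Then there is no sequence $\eps\to0$ along which
\begin{equation}\label{eq:weakunif}
\sup_{0\le t\le T}\Big|\int_\T\varphi(x)\big(\rho_\eps(t,x)-\rho(t,x)\big)\dd x\Big|\to0\qquad\text{for every }\varphi\in C^\infty(\T).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[An explicit datum]
The hypothesis in (ii) is open in $C^1$, and it holds for $\rho_0(x)=\frac12+\frac25\sin(2\pi x)$. For this datum, in particular, no subsequence converges to $\rho$ in $C([0,T];L^1(\T))$.
\end{remark}

We close this section with the two known results that we use. The first is taken from \cite[Theorem~2.1]{CDKP}. The second is a special case of \cite[Theorem 4.5]{KP26} and enters only in Corollary \ref{cor:iff}. For the standard theory of \eqref{eq:cll} we refer to \cite{Dafermos}.

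\begin{theorem}[Well-posedness]\label{th:wp}
Let $\eta$ satisfy \eqref{ass:eta}, let $V$ be locally Lipschitz, and let $0\le\rho_0\in L^\infty(\R)$. For each $\eps>0$, problem \eqref{eq:cl} has a unique solution for short times, which can be continued as long as it stays bounded.
\end{theorem}

\begin{theorem}[Monotone anisotropic kernels]\label{th:KP}
Let $\eta$ be a bounded probability density, nondecreasing on $(-\infty,0)$ and zero on $(0,\infty)$. Let $V$ be locally Lipschitz and nonincreasing, and let $0\le\rho_0\in L^\infty(\R)$. Then the solutions $\rho_\eps$ are global and converge to $\rho$ weakly-$\ast$ in $L^\infty((0,T)\times\R)$ for every $T>0$.
\end{theorem}

\begin{remark}[Global existence]\label{rk:global}
Suppose that $\eta'$ is bounded above, as it is for Lipschitz kernels, and that $\rho_0\in L^1\cap L^\infty$. Conservation of mass then bounds $\px W_\eps$ from above, hence $\px V(W_\eps)$ from below, so the solutions in Theorem \ref{th:behind} are global. In Theorem \ref{th:burgers}, conservation of mass bounds $|\px W_\eps|$ for fixed $\eps$, so the solutions are global and positive. They are also smooth, because $W_\eps-\eps^2\pxx W_\eps=\rho_\eps$ shows that the velocity field has two more derivatives than the density.
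\end{remark}

\section{Proof of the failure of the limit for kernels that look behind}\label{sec:behind}

\subsection{Confinement of disturbances}
The following lemma bounds the speed at which a disturbance can travel upstream into a constant state $a$. It needs no uniform bound on $\rho_\eps$.

\begin{lemma}[Confinement]\label{l:conf}
Let $\eta$ satisfy \eqref{ass:eta}, and let $V\ge0$ be nonincreasing with Lipschitz constant $L>0$. Given $0<a\le K$ and $\delta>0$, set
\[
B\coloneqq\Lambda\Big(2\delta+\frac K\lambda\Big),\qquad w_-\coloneqq(1-\theta)a-2\Lambda\delta .
\]
Set $w_+\coloneqq a+\theta K+\Lambda\delta$ if $\eta$ is nondecreasing on $(-\infty,0)$, and $w_+\coloneqq\infty$ otherwise. Let $L_*$ and $V_*$ be the Lipschitz constant and the infimum of $V$ on $[w_-,w_+]\cap[0,\infty)$. Suppose that $\sigma>0$ satisfies
\begin{equation}\label{eq:sigma}
aV(a)\le K\sigma,\qquad 2aBL_*\le\delta\lambda(V_*+\sigma),
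\end{equation}
and put
\[
\Sigma\coloneqq V(0)+\frac{2L\Lambda(\lambda\delta+2a)}{\lambda},\qquad
\Delta\coloneqq\{(t,x):0<t<T,\ \Sigma t-1<x<-\sigma t\}.
\]
If $0\le\rho_0\le K$ and $\rho_0=a$ on $(-1,0)$, then every sequence of solutions $\rho_\eps$ on $[0,T]$ with $\eps\to0$ converges to $a$ in $\D'(\Delta)$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{the barriers.} We rescale time and space by $\eps$ and write $\varrho$, $W$ for the rescaled solution and nonlocal term. The kernel is now $\eta$, and the datum equals $a$ on $(-\ell,0)$, where $\ell=1/\eps$. Let $\Phi$ be the Lipschitz function with
\[
\px\Phi=\varrho-a,\qquad \pt\Phi=aV(a)-\varrho V(W),\qquad \Phi(0,0)=0 .
\]
The field $V(W)$ is bounded and Lipschitz in $x$, and $\Phi+ax-aV(a)t$ is constant along its characteristics. With a dot denoting differentiation along characteristics,
\begin{equation}\label{eq:Phidot}
\dot\Phi=a\big(V(a)-V(W)\big).
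\end{equation}
Define
\[
y\coloneqq x+\sigma t,\qquad \beta\coloneqq\delta\min\{e^{\lambda y},1\},\qquad G\coloneqq\frac{2K}\lambda e^{\lambda(\Sigma t-\ell-x)} .
\]
Since $0\le V(W)\le V(0)<\Sigma$, these three functions are nondecreasing along characteristics. We consider only times $t\le T/\eps$ such that
\begin{equation}\label{eq:times}
G(t,-\sigma t)\le\delta .
\end{equation}
For $k>0$, let $(\mathrm P_k)$ be the pair of inequalities
\[
\Phi\le k(\beta+G)+Ky_+\quad\text{for all }x,\qquad\qquad \Phi\ge-k(\beta+G)\quad\text{where }y\le0 .
\]
We claim that $(\mathrm P_{1/2})$ holds at all these times.

It holds at $t=0$: indeed $\Phi\le Kx$ for $x\ge0$, $\Phi=0$ on $[-\ell,0]$, and $|\Phi|\le K|x+\ell|\le G/2$ for $x\le-\ell$. Moreover, $\dot\Phi$ is bounded and $\beta+G$ has a positive lower bound. So if $(\mathrm P_{1/2})$ holds up to some time, then $(\mathrm P_1)$ holds slightly longer. It therefore suffices to show that $(\mathrm P_1)$ on an interval $[0,t']$ implies $(\mathrm P_{1/2})$ on the same interval.

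\textbf{Step 2:} \emph{bounds on the nonlocal term.} Assume $(\mathrm P_1)$ at a time $t$, which we omit from the notation. Since $\px\Phi\ge-a\ge-K$, condition \eqref{eq:times} gives $\Phi\ge-2\delta-Ky$ where $y\ge0$. Hence $|\Phi|\le(2\delta+K/\lambda)e^{\lambda y}+G$ everywhere. Fix $x$ with $y\le0$. From
\begin{equation}\label{eq:WPhi}
W(x)-a=\int_\R\Phi(x-z)\dd\eta'(z)
\end{equation}
we obtain
\begin{equation}\label{eq:W1}
|W-a|\le Be^{\lambda y}+\Lambda G .
\end{equation}
Discarding the contribution of the road ahead and using $\eta(0+)\le\Lambda$, we also find
\begin{equation}\label{eq:W2}
W\ge(1-\theta)a+\eta(0+)\Phi(x)+\int_{(0,\infty)}\Phi(x-z)\dd\eta'(z)\ge w_--2\Lambda G .
\end{equation}
Finally,
\begin{equation}\label{eq:W3}
W\le w_++\Lambda G .
\end{equation}
To see this we may assume that $\eta'\ge0$ on $(-\infty,0)$, so that $\int_{(-\infty,0)}|z|\dd\eta'(z)=\theta$. We then insert in \eqref{eq:WPhi} the bounds $\Phi(x-z)\le\delta+G(x-z)+K|z|$ for $z<0$, and $|\Phi(x-z)|\le\delta+G(x-z)$ for $z\ge0$.

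\textbf{Step 3:} \emph{improvement of the barriers.} Still assuming $y\le0$, let $w$ be the point nearest to $W$ in the interval $[w_-,w_+]\cap[a-Be^{\lambda y},a+Be^{\lambda y}]$. This interval contains $a$, so $w$ lies between $a$ and $W$ and is nonnegative. By \eqref{eq:W1}--\eqref{eq:W3}, $|W-w|\le2\Lambda G$. In particular $V_*\le V(W)+2L\Lambda G$. Using \eqref{eq:Phidot}, \eqref{eq:sigma} and the definition of $\Sigma$, we get
\begin{align*}
|\dot\Phi|&\le aL_*Be^{\lambda y}+2aL\Lambda G\le\tfrac12\lambda\beta(V_*+\sigma)+2aL\Lambda G\\
&\le\tfrac12\lambda\beta\big(V(W)+\sigma\big)+(\lambda\delta+2a)L\Lambda G\le\tfrac12(\dot\beta+\dot G).
\end{align*}
Where $y\ge0$, we use only $V\ge0$, which gives $\dot\Phi\le aV(a)\le K\sigma\le K\dot y$. Integrating these inequalities along characteristics from $t=0$ proves $(\mathrm P_{1/2})$, and hence the claim.

\textbf{Conclusion.} Fix a compact subset of $\Delta$. For small $\eps$, its rescaled points satisfy \eqref{eq:times}, $y\le0$ and $G\le2K/\lambda$. Thus $\eps\Phi(t/\eps,x/\eps)\to0$ uniformly on that set. The $x$-derivative of this function is $\rho_\eps-a$.
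\end{proof}

\subsection{Comparison with the entropy solution}

\begin{proof}[Proof of Theorem \ref{th:behind}]
In both cases we choose $a,K,\delta,\sigma$ satisfying \eqref{eq:sigma}, and $b\in(0,K]\setminus\{a\}$ such that
\begin{equation}\label{eq:chord}
\frac{f(b)-f(a)}{b-a}<-\sigma .
\end{equation}

\textbf{Case (i):} \emph{the head of a dense queue.} By \eqref{ass:flat}, $V$ has a finite limit at infinity. Passing to a moving frame, we may assume that this limit is zero. Then $V\ge0$, $V(0)>0$, and $f(\xi)\to0$ as $\xi\to\infty$. Fix $b>0$ with $f(b)>0$. For large $a$, take
\[
K=a,\qquad \delta=\frac{(1-\theta)a}{4\Lambda},\qquad \sigma=V(a)+\frac{2aBL_*}{\delta\lambda}+\frac1{a^2}.
\]
Then \eqref{eq:sigma} holds. The ratio $B/\delta$ does not depend on $a$. Since $w_-=(1-\theta)a/2$, assumption \eqref{ass:flat} gives $L_*=o(a^{-2})$. Therefore $a\sigma\to0$ as $a\to\infty$, while $a$ times the left-hand side of \eqref{eq:chord} tends to $-f(b)$. So \eqref{eq:chord} holds for large $a$.

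\textbf{Case (ii):} \emph{the tail of a queue.} Choose $K>1$ and $\delta>0$ with $\theta K+2\Lambda\delta<1$. For $a\le\Lambda\delta$ we have $V_*\ge V(\theta K+2\Lambda\delta)>0$. Hence \eqref{eq:sigma} holds with $\sigma=f(a)/K$ if $a\in(0,1)$ is small enough. As $b\to1$, the left-hand side of \eqref{eq:chord} tends to $-f(a)/(1-a)<-\sigma$. So \eqref{eq:chord} holds for some $b\in(a,1)$.

\textbf{Conclusion.} Let $\rho^{\mathrm R}$ be the entropy solution of the Riemann problem with left state $a$ and right state $b$. It takes values between $a$ and $b$. If it were equal to $a$ on $\{x<-\sigma t\}$, conservation of mass would give
\[
0\le\int_{-\sigma t}^\infty\frac{\rho^{\mathrm R}(t,x)-b}{a-b}\dd x=t\Big(\frac{f(a)-f(b)}{a-b}+\sigma\Big),
\]
contradicting \eqref{eq:chord}. By self-similarity and finite speed of propagation, the entropy solution with datum $a\mathds 1_{(-1,0)}+b\mathds 1_{(0,1)}$ therefore differs from $a$ on a subset of $\Delta$ of positive measure.

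Approximate this datum in $L^1$ by $\rho_0\in C_c^\infty(\R)$ with $0\le\rho_0\le\max\{a,b\}$ and $\rho_0=a$ on $(-1,0)$. The set $\Delta$ does not depend on $\rho_0$. By $L^1$ contraction, if the approximation is close enough, $\rho$ is not a.e.\ equal to $a$ in $\Delta$. By Lemma \ref{l:conf}, every sequence of nonlocal solutions converges to $a$ there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Theorem \ref{th:behind}(ii) shows that (a) implies (b). The converse is Theorem \ref{th:KP}.
\end{proof}

\section{Proof of the failure of the limit for the nonlocal Burgers equation}\label{sec:burgers}

We now work under the assumptions of Theorem \ref{th:burgers}, with $\eps\le1$. Dropping the index $\eps$, we set
\[
u(t,x)\coloneqq\rho_\eps(t,t-x),\qquad \ub(t,x)\coloneqq\rho(t,t-x),\qquad u_0(x)\coloneqq\rho_0(-x),\qquad W\coloneqq\eta_\eps\ast u .
\]
Then $u$ is smooth and positive, and
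\begin{equation}\label{eq:u}
\pt u+\px(uW)=0,\qquad W-\eps^2\pxx W=u .
\end{equation}
The function $\ub$ is the entropy solution of $\pt\ub+\px(\ub^2)=0$ with datum $u_0$. It takes values in $[\min u_0,\max u_0]$ and is bounded in $\mathrm{BV}(\T)$ uniformly in time. Integrals without a domain are over $\T$. We write $C$ for constants independent of $\eps$, and $o(1)$ for quantities that tend to zero with $\eps$, uniformly in $t\in[0,T]$.

Let
\[
Z\coloneqq\eps\px W,\qquad r\coloneqq u/W,\qquad \zeta\coloneqq Z/W .
\]
Since $\eps|\eta_\eps'|=\eta_\eps$, we have $|\zeta|\le1$. The second equation in \eqref{eq:u} gives
\begin{equation}\label{eq:static}
\eps\px Z=W-u,\qquad \eps\px\zeta=1-r-\zeta^2,\qquad uW=W^2+Z^2-\eps\px(WZ).
\end{equation}

\subsection{A further conservation law}

The conserved density $P$ below is the one in \cite{DHH}. Formula \eqref{eq:Fpos} exhibits the positive part of its flux.

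\begin{lemma}[Structure of the flux]\label{l:law}
Define
\begin{align*}
P&\coloneqq\frac1u+\frac{\eps^2(\px u)^2}{u^3}, & F&\coloneqq\Big(P-\frac2u\Big)W-2\log u,\\
R&\coloneqq\frac{\eps^2(\px r)^2}{r^3}, & D&\coloneqq R+\frac{1-\zeta^2}r .
\end{align*}
Then $0\le R\le D$ and
\begin{gather}
\pt P+\px F=0,\label{eq:law}\\
uF-uWP=-2W-2u\log u,\label{eq:det}\\
F=D-2-2\log u-2\eps\px(Z/u).\label{eq:Fpos}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi=u^{-1/2}$. Then $P=\psi^2+4\eps^2\psi_x^2$ and $\psi_t+W\psi_x=\frac12W_x\psi$. It follows that
\[
(\psi^2)_t+(W\psi^2)_x=2W_x\psi^2,\qquad (\psi_x^2)_t+(W\psi_x^2)_x=\tfrac12W_{xx}(\psi^2)_x .
\]
Hence $P_t+(WP)_x=2W_x\psi^2+2(W-u)(\psi^2)_x=2(W/u+\log u)_x$, which is \eqref{eq:law}. Identity \eqref{eq:det} is immediate. For \eqref{eq:Fpos}, let $p=\sqrt W\psi=r^{-1/2}$, so that $R=4\eps^2p_x^2$. By \eqref{eq:static},
\[
4\eps^2W\psi_x^2=(2\eps p_x-\zeta p)^2=R-2\eps(\zeta p^2)_x+2p^2(1-r-\zeta^2)+\zeta^2p^2 .
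\]
Now use $(P-2/u)W=4\eps^2W\psi_x^2-p^2$ and $\zeta p^2=Z/u$.
\end{proof}

\begin{lemma}[A priori bounds]\label{l:bounds}
The integrals of $u$, $u\log u$ and $P$ are constant in time. Moreover,
\begin{equation}\label{eq:bounds}
\int\big(u+W+P+|\log u|\big)\dd x\le C,\qquad \eps\|W\|_{L^\infty}=o(1),
\end{equation}
and, for $0\le t_0<t_1\le T$,
\begin{equation}\label{eq:Dbound}
\int_{t_0}^{t_1}\!\!\int D\dd x\dd t\le C\Big(1+\int_{t_0}^{t_1}\!\!\int(W^2+Z^2)\dd x\dd t\Big).
\end{equation}
\end{lemma}

\begin{proof}
As observed in \cite{CCS}, $\frac{\mathrm d}{\mathrm dt}\int u\log u=-\int u\,\px W=0$ because the kernel is even. The other two integrals are conserved by \eqref{eq:u} and \eqref{eq:law}. Since $|\log u|\le u+P$, this gives the first bound in \eqref{eq:bounds}. For $k>1$,
\[
\eps W\le\eps k+C\int_{\{u>k\}}u\dd x\le\eps k+\frac C{\log k},
\]
and $k=\eps^{-1/2}$ gives the second bound.

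Let $m=\int u_0$, and let $M$ be the primitive of $u-m$ with zero mean. Then $|M|\le m$ and $\pt M=\int uW-uW$. By \eqref{eq:law} and \eqref{eq:det},
\[
\frac{\mathrm d}{\mathrm dt}\int MP=\int P\int uW-2\int(W+u\log u)-m\int F .
\]
Here $\int F\ge\int D-C$ by \eqref{eq:Fpos}, and $\int uW=\int(W^2+Z^2)$ by \eqref{eq:static}. Integration in time yields \eqref{eq:Dbound}.
\end{proof}

The quantity $R$ controls the part of the entropy that is not seen by $W$.

\begin{lemma}[Entropy below the scale of the kernel]\label{l:entropy}
Let $\chi\ge0$ be a smooth function of $(t,x)$, and let $\tau$ be smooth and positive near the support of $\chi$, both independent of $\eps$. Then
\[
\int\chi\,u\log u\dd x\le\int\chi\Big(W\log W+\frac{Z^2}W+\tau R+\frac{Z^2}{4\tau}\Big)\dd x+o(1).
\]
\end{lemma}

\begin{proof}
By convexity, $u\log u-W\log W\le(u-W)(1+\log u)$. We insert $u-W=-\eps\px Z$ and integrate by parts. The term containing $\px\chi$ is at most $C\eps\|W\|_{L^\infty}\int(1+|\log u|)=o(1)$. Since $\eps\px u/u=\zeta+\eps\px r/r$, Young's inequality gives
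\[
\int\chi(u\log u-W\log W)\le\int\chi\Big(\frac{Z^2}W+\tau R+\frac{rZ^2}{4\tau}\Big)+o(1).
\]
It remains to remove the factor $r$. Put $k=\chi/(4\tau)$ and use $r=1-\eps\px Z/W$:
\[
\int k\,rZ^2=\int kZ^2-\frac13\int k\frac{Z^4}{W^2}+\frac\eps3\int\px k\,\frac{Z^3}W .
\]
The second term on the right is nonpositive, and the third is at most $C\eps\|W\|_{L^\infty}\int W=o(1)$.
\end{proof}

\subsection{Non-convergence of density and flux}

Set
\[
q\coloneqq(W-\ub)^2+Z^2 .
\]

\begin{lemma}[A defect persists after the first shock]\label{l:defect}
If $t_*\le t_0<t_1\le T$, then
\[
\liminf_{\eps\to0}\int_{t_0}^{t_1}\!\!\int q\dd x\dd t>0 .
\]
\end{lemma}

\begin{proof}
We first recall why
\begin{equation}\label{eq:strict}
\int\ub\log\ub\,(t,x)\dd x<\int u_0\log u_0\dd x\qquad\text{for }t>t_* .
\end{equation}
Since $\ub$ is of bounded variation, entropies are dissipated only on its jump set, and strictly convex ones are dissipated at every jump. If equality held in \eqref{eq:strict}, the jump set in $(0,t)\times\T$ would have zero length. Then $(s,x)\mapsto\ub(t-s,-x)$ would also be an entropy solution. Ole\u{\i}nik's inequality for this solution at $s=t$ reads $-u_0'\le1/(2t)$, that is, $t\le t_*$.

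Suppose now that $\iint q\to0$ along a sequence, where the double integrals are over $(t_0,t_1)\times\T$. Then $\iint W\log W\to\iint\ub\log\ub$ and $\iint Z^2/W\le\iint|Z|\to0$. Also $\iint R\le C$ by \eqref{eq:Dbound}. Apply Lemma \ref{l:entropy} with $\chi=1$ and constant $\tau$. Since $\int u\log u$ is conserved, we obtain
\[
(t_1-t_0)\int u_0\log u_0\le\iint\ub\log\ub+C\tau .
\]
Letting $\tau\to0$ contradicts \eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:burgers}(i)]
Suppose that $u\to\ub$ and $uW\to\ub^2$ in distributions along a sequence. By \eqref{eq:static},
\[
\int_0^T\!\!\int\varphi(t)(W^2+Z^2)\dd x\dd t\to\int_0^T\!\!\int\varphi(t)\ub^2\dd x\dd t\qquad\text{for all }\varphi\in C_c^\infty(0,T).
\]
So $W$ is bounded in $L^2_\loc$. Since $W-u=\eps\px Z\to0$ in distributions, $W$ converges to $\ub$ weakly in $L^2_\loc$. Expanding the square gives $\int_0^T\!\int\varphi q\to0$, which contradicts Lemma \ref{l:defect}.
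\end{proof}

\subsection{Non-convergence of the density}

Part (i) leaves one possibility: the density might converge while the flux has a defect $c(t)$ that does not depend on $x$. We show that such a defect creates a defect of size $c/\ub^2$ in the flux of $P$. Across an interval on which $\ub$ drops by a factor of three, more of $P$ would then leave than enter, although the interval contains no excess of $P$.

\begin{proof}[Proof of Theorem \ref{th:burgers}(ii)]
Suppose that \eqref{eq:weakunif} holds along a sequence, to which we restrict $\eps$. The time $t_1\in(t_*,T]$ will be fixed in Step 5. Double integrals are over $(t_*,t_1)\times\T$, and
\[
Q\coloneqq\iint q\dd x\dd t .
\]
We do not know that $Q$ is bounded, so we write $o_*$ for any term of the form $o(1)(1+Q)$. We will prove that $Q\to0$, contradicting Lemma \ref{l:defect}.

\textbf{Step 1:} \emph{consequences of weak convergence.} Let $\phi$ be the primitive of $u-\ub$ with zero mean. Then
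\begin{equation}\label{eq:phi}
\px\phi=u-\ub,\qquad \pt\phi=c-uW+\ub^2,\qquad c(t)\coloneqq\int(uW-\ub^2)\dd x .
\end{equation}
By \eqref{eq:weakunif}, every fixed spatial mollification of $\phi$ tends to zero uniformly. Since $\px\phi\ge-\max u_0$, it follows that $\|\phi\|_{L^\infty}=o(1)$. Define the excess
\[
E\coloneqq P-\frac1\ub+\frac{u-\ub}{\ub^2}=\frac{\eps^2(\px u)^2}{u^3}+\frac{(u-\ub)^2}{u\ub^2}\ge0 .
\]
Integrating by parts and using $W-u=\eps\px Z$ and \eqref{eq:bounds}, we get
\begin{equation}\label{eq:null}
\int k(u-\ub)=o(1),\qquad \int k(W-\ub)=o(1),\qquad \int k\Big(P-\frac1\ub-E\Big)=o(1),
\end{equation}
uniformly for $k$ in bounded subsets of $\mathrm{BV}(\T)$. In particular,
\begin{equation}\label{eq:cE}
c(t)=\int q+o(1),\qquad \int E=d(t)+o(1),\qquad d(t)\coloneqq\int\frac1{u_0}-\int\frac1{\ub(t,\cdot)} .
\end{equation}
The function $d$ is continuous and nondecreasing, and $d(t_*)=0$. By \eqref{eq:Dbound}, $\iint D\le C(1+Q)$.

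In Steps 2--4, $\chi\ge0$ is a smooth function on $[t_*,t_1]\times\T$, independent of $\eps$, such that $\ub$ is smooth near its support. The error terms may depend on $\chi$, but the constants $C_0,C_1,C_2$ depend only on $\min u_0$ and $\max u_0$. We set
\[
\bar F\coloneqq-1-2\log\ub,\qquad \Gamma[\chi]\coloneqq\iint\chi(F-\bar F),\qquad A[\chi]\coloneqq\iint\frac{\chi\,c}{\ub^2}.
\]
Test the second identity in \eqref{eq:phi} with $\chi/\ub^2$. Together with \eqref{eq:static}, \eqref{eq:bounds} and \eqref{eq:null}, this gives
\begin{equation}\label{eq:A}
A[\chi]=\iint\frac{\chi\,q}{\ub^2}+o(1).
\end{equation}

\textbf{Step 2:} \emph{an identity and an upper bound for $\Gamma$.} We test \eqref{eq:law} with $\chi\phi/\ub$. The terms containing the product $\phi P$ are $o(1)$. With $k=\px(\chi/\ub)$, formula \eqref{eq:Fpos} gives
\[
\iint k\phi F=\iint k\phi\,(D-2-2\log u)+2\eps\iint\px(k\phi)\frac Zu=o_* ,
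\]
where we used $|\px(k\phi)|\le C(1+u)$ and \eqref{eq:bounds}. Hence $\iint(\chi/\ub)(P\pt\phi+F\px\phi)=o_*$. By \eqref{eq:phi} and \eqref{eq:det},
\[
P\pt\phi+F\px\phi=(c+\ub^2)P-\ub F-2W-2u\log u .
\]
Since $\int_{t_*}^{t_1}|c|\dd t\le Q+o(1)$, \eqref{eq:null} allows us to replace $P$ by $1/\ub+E$ and $W$ by $\ub$. We arrive at
\begin{equation}\label{eq:Gamma}
\Gamma[\chi]=A[\chi]+\iint\chi\Big(\frac c\ub+\ub\Big)E-H+o_*,\qquad H\coloneqq\iint\frac{2\chi}\ub\,(u\log u-\ub\log\ub).
\end{equation}
By convexity and \eqref{eq:null}, $H\ge o(1)$. With \eqref{eq:cE}, this yields
\begin{equation}\label{eq:upper}
\Gamma[\chi]\le A[\chi]+C_0\|\chi\|_{L^\infty}d(t_1)\,Q+C_0\iint\chi E+o_* .
\end{equation}

\textbf{Step 3:} \emph{terms controlled by the excess.} We claim that
\begin{equation}\label{eq:small}
\iint\chi\Big(\frac qW+\zeta^2\Big)\le C_1\iint\chi E+o(1).
\end{equation}
On the support of $\chi$, the functions $\eta_\eps\ast\ub-\ub$ and $\eps\px(\eta_\eps\ast\ub)$ are $O(\eps)$. So $|W-\ub|$ and $|Z|$ are at most $\eta_\eps\ast|u-\ub|+O(\eps)$ there. By the Cauchy--Schwarz inequality,
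\[
(\eta_\eps\ast|u-\ub|)^2\le W\,\eta_\eps\ast(\ub^2E),\qquad 1/W\le\eta_\eps\ast(1/u).
\]
Since $\eta_\eps\ast\chi\to\chi$ uniformly and $\int(E+1/u)\le C$, this proves the bound for $q/W$. The bound for $\zeta^2$ follows from $\zeta^2\le2q/(\ub W)$. This last inequality is clear if $W\ge\ub/2$, and otherwise its right-hand side is at least $1$.

\textbf{Step 4:} \emph{a lower bound for $\Gamma$.} By \eqref{eq:static},
\[
\frac{1-\zeta^2}r\ge2\sqrt{1-\zeta^2}-r\ge2(1-\zeta^2)-r=1-\zeta^2+\eps\px\zeta .
\]
Inserting this and $\log(u/\ub)\le(u-\ub)/\ub$ in \eqref{eq:Fpos}, we obtain
\[
F-\bar F\ge R-\zeta^2-\frac{2(u-\ub)}\ub+\eps\px\Big(\zeta-\frac{2Z}u\Big).
\]
The last two terms contribute $o(1)$ when tested with $\chi$. By \eqref{eq:small},
\begin{equation}\label{eq:R}
\iint\chi R\le\Gamma[\chi]+C_1\iint\chi E+o(1).
\end{equation}
Next, since the logarithmic mean dominates the geometric mean,
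\begin{align*}
W\log W-\ub\log\ub-(1+\log\ub)(W-\ub)&\le(W-\ub)\log\frac W\ub\\
&\le\frac{(W-\ub)^2}{\sqrt{W\ub}}\le(W-\ub)^2\Big(\frac1{4\ub}+\frac1W\Big).
\end{align*}
We combine this with Lemma \ref{l:entropy}, applied with the weight $2\chi/\ub$ and $\tau=\ub$. Using \eqref{eq:null}, and then \eqref{eq:A}, \eqref{eq:small} and \eqref{eq:R}, we get
\[
H\le\iint\chi\Big(\frac q{2\ub^2}+\frac{2q}{\ub W}+2R\Big)+o(1)\le\frac12A[\chi]+2\Gamma[\chi]+C_2\iint\chi E+o(1).
\]
On the other hand, $c\ge o(1)$ by \eqref{eq:cE}, so \eqref{eq:Gamma} gives $\Gamma[\chi]\ge A[\chi]-H+o_*$. After enlarging $C_0$, we conclude that
\begin{equation}\label{eq:lower}
\Gamma[\chi]\ge\frac16A[\chi]-C_0\iint\chi E+o_* .
\end{equation}

\textbf{Step 5:} \emph{balance across a compression wave.} Put $y_1=-\alpha_2$, $y_2=-\alpha_1$ and $x_i=y_i+2t_*u_0(y_i)$. The map $y\mapsto y+2t_*u_0(y)$ is nondecreasing, and by hypothesis its derivative is positive on $[y_1,y_2]$. Hence $0<x_2-x_1<1$, and every point near the segment $\{t_*\}\times[x_1,x_2]$ lies on exactly one characteristic line issuing from $t=0$. By the implicit function theorem, $\ub$ is smooth in a neighborhood $\mathcal U$ of this segment. There it satisfies $\pt(1/\ub)+\px\bar F=0$.

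Fix $b$ with $u_0(y_2)<b<u_0(y_1)/3$. Given $0\le\chi_0\in C_c^\infty(\R)$ with unit integral, define
\begin{gather*}
\chi_1\coloneqq\chi_0\big(x-x_1-C_0(t-t_*)\big),\qquad \chi_2\coloneqq\chi_0\big(x-x_2+C_0(t-t_*)\big),\\
\vartheta(t,x)\coloneqq\int_{-\infty}^x(\chi_1-\chi_2)(t,z)\dd z .
\end{gather*}
We first take the support of $\chi_0$ close to the origin, and then $t_1$ close to $t_*$. We can arrange that, for $t_*\le t\le t_1$, the function $\vartheta$ is nonnegative and supported in $\mathcal U$, within a single period, and that
\[
\ub\ge3b\ \text{ on }\operatorname{supp}\chi_1,\qquad \ub\le b\ \text{ on }\operatorname{supp}\chi_2,\qquad C_0\|\chi_0\|_{L^\infty}d(t_1)\le\frac1{36b^2}.
\]
By \eqref{eq:cE}, $A[\chi_1]\le Q/(9b^2)+o(1)$ and $A[\chi_2]\ge Q/b^2+o(1)$.

We test $\pt(P-1/\ub)+\px(F-\bar F)=0$ with $\vartheta$. Since $\pt\vartheta=-C_0(\chi_1+\chi_2)$, \eqref{eq:null} gives
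\[
\int\vartheta E\,\Big|_{t=t_1}-\int\vartheta E\,\Big|_{t=t_*}=\Gamma[\chi_1]-\Gamma[\chi_2]-C_0\iint(\chi_1+\chi_2)E+o(1).
\]
The first term on the left is nonnegative, and the second is $o(1)$ because $d(t_*)=0$. We apply \eqref{eq:upper} to $\chi_1$ and \eqref{eq:lower} to $\chi_2$. The terms containing $E$ cancel, and we are left with
\[
0\le\Big(\frac19+\frac1{36}-\frac16\Big)\frac Q{b^2}+o_*=-\frac Q{36b^2}+o(1)(1+Q).
\]
Thus $Q\to0$, which contradicts Lemma \ref{l:defect}.
\end{proof}

\section{Open problems}\label{sec:open}

The results above show that the entropy solution is the wrong limit, but they do not settle the following questions.
\begin{enumerate}
\item What is the actual limit? In the setting of Theorem \ref{th:behind}, the proof suggests nonclassical shocks whose speed depends on the kernel.
\item Does Theorem \ref{th:burgers} hold for other even kernels, or for integrable data on the line? Our argument uses periodicity and the law \eqref{eq:law}, which comes from the special form of the kernel.
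\item Can \eqref{eq:weakunif} be replaced in Theorem \ref{th:burgers}(ii) by convergence in $\D'((0,T)\times\T)$, and can the additional condition on the datum be removed?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ACT} P.~Amorim, R.~M. Colombo, and A.~Teixeira. On the numerical integration of scalar nonlocal conservation laws. \emph{ESAIM Math. Model. Numer. Anal.}, 49:19--37, 2015.

\bibitem{BS} A.~Bressan and W.~Shen. On traffic flow with nonlocal flux: a relaxation representation. \emph{Arch. Ration. Mech. Anal.}, 237:1213--1236, 2020.

\bibitem{Oleinik} G.~M. Coclite, M.~Colombo, G.~Crippa, N.~De~Nitti, A.~Keimer, E.~Marconi, L.~Pflug, and L.~V. Spinolo. Ole\u{\i}nik-type estimates for nonlocal conservation laws and applications to the nonlocal-to-local limit. arXiv:2304.01309, 2023.

\bibitem{CCDKP} G.~M. Coclite, J.-M. Coron, N.~De~Nitti, A.~Keimer, and L.~Pflug. A general result on the approximation of local conservation laws by nonlocal conservation laws: the singular limit problem for exponential kernels. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 40:1205--1223, 2023.

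\bibitem{CDH} G.~M. Coclite, N.~De~Nitti, and K.~Huang. Singular limit for a class of nonlocal conservation laws via compensated compactness. arXiv:2511.15631, 2025.

\bibitem{CDKP} G.~M. Coclite, N.~De~Nitti, A.~Keimer, and L.~Pflug. On existence and uniqueness of weak solutions to nonlocal conservation laws with BV kernels. \emph{Z. Angew. Math. Phys.}, 73:241, 2022.

\bibitem{CCMS} M.~Colombo, G.~Crippa, E.~Marconi, and L.~V. Spinolo. Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate. \emph{Arch. Ration. Mech. Anal.}, 247:18, 2023.

\bibitem{CCS} M.~Colombo, G.~Crippa, and L.~V. Spinolo. On the singular local limit for conservation laws with nonlocal fluxes. \emph{Arch. Ration. Mech. Anal.}, 233:1131--1167, 2019.

\bibitem{Dafermos} C.~M. Dafermos. \emph{Hyperbolic Conservation Laws in Continuum Physics}. Springer, fourth edition, 2016.

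\bibitem{DHH} A.~Degasperis, D.~D. Holm, and A.~N.~W. Hone. Integrable and non-integrable equations with peakons. In \emph{Nonlinear Physics: Theory and Experiment, II}, pages 37--43. World Scientific, 2003.

\bibitem{KP19} A.~Keimer and L.~Pflug. On approximation of local conservation laws by nonlocal conservation laws. \emph{J. Math. Anal. Appl.}, 475:1927--1955, 2019.

\bibitem{KP26} A.~Keimer and L.~Pflug. Nonlocal approximation principle for entropy solutions of scalar conservation laws. arXiv:2605.00635, 2026.

\bibitem{Lax} P.~D. Lax. On dispersive difference schemes. \emph{Phys. D}, 18:250--254, 1986.

\bibitem{Tartar} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol. IV}, pages 136--212. Pitman, 1979.

\bibitem{Zumbrun} K.~Zumbrun. On a nonlocal dispersive equation modeling particle suspensions. \emph{Quart. Appl. Math.}, 57:573--600, 1999.

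\end{thebibliography}

\end{document}
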